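# Lifting by averaging: a short proof of Pinheiro's lifting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinheiro proved that an ergodic invariant probability lifts to an induced map exactly when the inducing times have positive upper frequency on a set of positive measure, and that the lift is unique and ergodic if the induced map is orbit-coherent. We give a short direct proof, in which the lift is a limit of averaged empirical measures stopped at a point-dependent time. The proof uses no natural extension and removes the hypothesis that the map is bimeasurable. We also give short proofs of Pinheiro's decomposition and synchronization theorems, in stronger forms.

## 1. The theorem and its background

Let $(X,\mathcal A,\mu)$ be an arbitrary probability space, and let $f:X\to X$ be measurable, measure-preserving and ergodic. Let $A\in\mathcal A$, and let $R:A\to\mathbb N=\{1,2,\dots\}$ be measurable. The *induced map* is
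$$F:A\to X,\qquad F(x)=f^{R(x)}(x).$$
All its iterates are defined on $Y=\bigcap_{n\ge0}F^{-n}X$. For $x\in Y$ put
$$R_n(x)=\sum_{k=0}^{n-1}R(F^kx),\qquad \rho(x)=\liminf_{n\to\infty}\frac{R_n(x)}n\in[1,\infty].$$
Then $F^nx=f^{R_n(x)}x$. Since $R_{n+1}=R+R_n\circ F$, we have $\rho\circ F=\rho$.

A probability $\nu$ on $X$ is *$F$-invariant* if $\nu(F^{-1}B)=\nu(B)$ for all $B\in\mathcal A$. This forces $\nu(Y)=1$. Such a $\nu$ is a *lift* of $\mu$ if $r=\int R\,d\nu<\infty$ and
$$r\,\mu(B)=\int\sum_{j=0}^{R(x)-1}1_B(f^jx)\,d\nu(x)\qquad(B\in\mathcal A).\tag{1}$$
Keeping only the term $j=0$ shows that every lift satisfies
$$\nu\le r\mu.\tag{2}$$

Write $O_f(x)$ and $O_F(x)$ for forward orbits, including $x$ itself. The map $F$ is *orbit-coherent* if, for $x,y\in Y$, the orbits $O_F(x)$ and $O_F(y)$ meet whenever $O_f(x)$ and $O_f(y)$ do. The upper density of a set $J$ of integers is $\overline d(J)=\limsup_N\frac1N\#(J\cap[1,N])$.

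**Theorem 1.** *The following are equivalent.*

1. *$\mu$ has a lift.*
2. *The set of $x\in Y$ with $\overline d\{j\ge0:f^jx\in O_F(x)\}>0$ has positive $\mu$-measure.*
3. *The set of $x\in Y$ with $\rho(x)<\infty$ has positive $\mu$-measure.*
4. *There are an $F$-invariant probability $\nu$ and a constant $1\le C<\infty$ such that $\nu\le C\mu$ and $\int R\,d\nu<\infty$.*

*If these conditions hold and $F$ is orbit-coherent, then $\mu$ has exactly one lift, and this lift is $F$-ergodic.*

### Earlier results

Keller [Ke] lifted measures to Markov extensions by Cesàro averaging. Zweimüller [Z] proved that $\mu$-integrability of the inducing time suffices for lifting to an induced self-map of a set of positive measure. Pesin, Senti and Zhang [PSZ] gave an entropy criterion for certain inducing schemes.

The frequency criterion is due to Pinheiro. He first proved it for orbit-coherent full Markov maps [P1, Theorem 1 and Corollary 4.6]. He then proved Theorem 1 for all *bimeasurable* $f$, that is, assuming also that $f$ sends measurable sets to measurable sets [P2, Theorem A].

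The proof in [P2] is the only one I know for general induced maps. It has four stages:

- It constructs Rokhlin's natural extension.
- It proves a "half lifting" theorem: for injective $f$, the restriction of $\mu$ to $\bigcap_nF^n(Y)$ is $F$-invariant.
- It shows that a suitable part of this set has positive measure in the natural extension, and projects the resulting measure back.
- It obtains uniqueness by spreading invariant sets along $f$-orbits and studying ergodicity of nonsingular maps.

### What is new

Section 2 replaces the first three stages by one averaging lemma on $X$ itself, and the fourth by a few lines. No image of a set needs to be measurable, so bimeasurability can be dropped. Beyond elementary integration theory, the proof uses only two facts:

- Birkhoff's ergodic theorem.
- There is a linear functional $\operatorname{Lim}$ on bounded real sequences with $\liminf\le\operatorname{Lim}\le\limsup$. This follows from the Hahn–Banach theorem.

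Averaging empirical measures goes back to Krylov and Bogolyubov [KB]. The use of generalized limits to construct invariant measures is also classical; see [Su]. The comparison of visit frequencies in (3) below appears in [P2], where it bounds the measures of forward images from below. The new observation is that, after averaging over the starting point with a point-dependent stopping time, this comparison already produces the lift.

Sections 3–5 are not needed for Theorem 1. They give short proofs of the other abstract results of [P2]:

- the decomposition of lifts (Theorem B there), with a sharp bound on the number of ergodic lifts;
- synchronization (Theorem C there), with one of its two coherence axioms removed and an exact formula for the mean density;
- pointwise synchronization, without compactness or continuity.

No result of [P1] or [P2] is used in any proof.

## 2. Proof of Theorem 1

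### The construction

**Lemma 1.** *Let $E\subset Y$ be measurable, with $F(E)\subset E$ and $\mu(E)>0$. Suppose that $\rho<C<\infty$ on $E$. Then there is an $F$-invariant probability $\nu$ with*
$$\nu(E)=1,\qquad \nu\le C\mu,\qquad \int R\,d\nu\le C.$$

*Proof.* For $x\in E$ and $i\ge1$, let $n_i(x)$ be the least $n\ge i$ with $R_n(x)\le Cn$. This is a finite measurable function of $x$. Define probabilities $\nu_i$, carried by $E$, by
$$\nu_i(B)=\frac1{\mu(E)}\int_E\frac1{n_i(x)}\sum_{k=0}^{n_i(x)-1}1_B(F^kx)\,d\mu(x).$$
For every $B\in\mathcal A$ we have
$$\text{(a)}\ \ |\nu_i(F^{-1}B)-\nu_i(B)|\le\frac1i,\qquad \text{(b)}\ \int R\,d\nu_i\le C,\qquad \text{(c)}\ \ \limsup_i\nu_i(B)\le C\mu(B).$$
Indeed, (a) follows by telescoping, and (b) from the choice of $n_i$. For (c), write $n=n_i(x)$ and $N=R_n(x)$, so that $i\le N\le Cn$. The times $R_0(x),\dots,R_{n-1}(x)$ are distinct and less than $N$. Hence
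$$\frac1n\sum_{k=0}^{n-1}1_B(F^kx)\ \le\ \frac CN\sum_{j=0}^{N-1}1_B(f^jx).\tag{3}$$
The right side is at most $C$. By Birkhoff's theorem it tends to $C\mu(B)$ for almost every $x\in E$ as $i\to\infty$. Bounded convergence gives (c).

Set $\nu(B)=\operatorname{Lim}_i\nu_i(B)$. Then $\nu$ is nonnegative and finitely additive, and $\nu(E)=\nu(X)=1$. By (c), $\nu\le C\mu$. In particular $B_k\downarrow\emptyset$ implies $\nu(B_k)\to0$, so $\nu$ is countably additive. By (a), it is $F$-invariant. By (b), for every $M$,
$$\sum_{t=1}^M t\,\nu(R=t)=\operatorname{Lim}_i\sum_{t=1}^M t\,\nu_i(R=t)\le C.$$
Thus $\int R\,d\nu\le C$. ∎

### The equivalences

**3 ⇒ 4.** Apply Lemma 1 to $E=\{\rho<C\}$, with $C$ large enough that $\mu(E)>0$.

**4 ⇒ 1.** This step is standard. Let $m(B)$ be the right side of (1). Then $m$ is a measure of finite mass $r=\int R\,d\nu$. It is $f$-invariant, because
$$m(f^{-1}B)-m(B)=\int(1_B\circ F-1_B)\,d\nu=0.$$
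If $\mu(B)=0$, then $\nu(f^{-j}B)=0$ for all $j$, so $m(B)=0$. Thus $m\ll\mu$. For any $B\in\mathcal A$, the averages $\frac1N\sum_{j<N}1_B\circ f^j$ therefore converge to $\mu(B)$ $m$-almost everywhere. Integrating them against $m$ gives $m(B)=r\mu(B)$.

**1 ⇒ 3.** If $\nu$ is a lift, Fatou's lemma and invariance give
$$\int\rho\,d\nu\le\liminf_n\int\frac{R_n}n\,d\nu=\int R\,d\nu<\infty.\tag{4}$$
So $\nu(\rho<\infty)=1$, and $\mu(\rho<\infty)>0$ by (2).

**2 ⇔ 3.** The two sets are equal. To see this, fix $x\in Y$. The set $J=\{j\ge0:f^jx\in O_F(x)\}$ contains $T=\{R_n(x):n\ge0\}$, and
$$\overline d(T)=\limsup_n\frac n{R_n(x)}=\frac1{\rho(x)}.$$
If the points $f^jx$ are all distinct, then $J=T$, so $\overline d(J)>0$ exactly when $\rho(x)<\infty$. Otherwise the orbit of $x$ is finite, so $R$ is bounded on $O_F(x)$. In that case both $\rho(x)<\infty$ and $\overline d(J)\ge1/\rho(x)>0$ hold.

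### Uniqueness

Call a measurable set $E\subset Y$ *invariant* if $F^{-1}E=E$. Call it a *component* if, in addition, $\mu(E)>0$ and $E$ is not a disjoint union of two invariant sets of positive $\mu$-measure.

**Lemma 2.** *A component $E$ carries at most one $F$-invariant probability $\nu\ll\mu$, and such a $\nu$ is ergodic.*

*Proof.* Given $B\in\mathcal A$, put $h=\limsup_n\frac1n\sum_{k<n}1_B\circ F^k$ on $Y$. Since $h\circ F=h$ and $E$ is a component, $h$ equals a constant $c_B$ $\mu$-almost everywhere on $E$. Birkhoff's theorem for $(F,\nu)$ gives $\nu(B)=\int h\,d\nu=c_B$, and $c_B$ does not depend on $\nu$. If $B$ is invariant, then $h=1_B$, so $c_B\in\{0,1\}$. ∎

Now suppose that conditions 1–4 hold and $F$ is orbit-coherent. Let $E,E'$ be invariant sets of positive $\mu$-measure. By ergodicity of $f$, there are $x\in E$ and $j\ge0$ with $f^jx\in E'$. The $f$-orbits of $x$ and $f^jx$ meet. Hence their $F$-orbits meet, necessarily in $E\cap E'$.

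Thus $E$ and $E'$ are not disjoint, and $Y$ is a component. Every lift is carried by $Y$ and is absolutely continuous with respect to $\mu$ by (2). Lemma 2 completes the proof of Theorem 1. ∎

## 3. The set of all lifts

**Theorem 2.** *Suppose that $\mu$ has a lift. Its ergodic lifts form a finite or countable family $(\nu_i)_{i\in I}$, and every lift has a unique expression $\sum_i a_i\nu_i$ with $a_i\ge0$ and $\sum_i a_i=1$. With $r_i=\int R\,d\nu_i$, we have*
$$\nu_i\le r_i\mu,\qquad \sum_{i\in I}\frac1{r_i}\le\mu(Y),\qquad \#I\le\int_YR\,d\mu.$$

This contains [P2, Theorem B], including the finiteness of $I$ when $R$ is $\mu$-integrable. As in [P2], the components come from a lower bound on the measures of invariant sets. Here Lemma 1 supplies that bound.

*Proof.* The sets $S_k=\{k\le\rho<k+1\}$, $k\ge1$, are invariant. If $E\subset S_k$ is invariant and $\mu(E)>0$, Lemma 1 gives a probability $\nu$ with $1=\nu(E)\le(k+1)\mu(E)$. So a partition of $S_k$ into invariant sets of positive measure has at most $k+1$ members.

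For each $k$ with $\mu(S_k)>0$, take such a partition with as many members as possible. Its members are components. We obtain disjoint components $E_i$, $i\in I$, with $I$ at most countable, which cover $\{\rho<\infty\}$ up to a $\mu$-null set. On each of them $\rho$ is bounded.

By Lemma 1 and the proof of 4 ⇒ 1, each $E_i$ carries a lift $\nu_i$. It is ergodic by Lemma 2.

Let $\nu$ be any lift. By (2) and (4), it is carried by $\bigcup_iE_i$. Each restriction $\nu|_{E_i}$ is $F$-invariant, so it equals $\nu(E_i)\nu_i$ by Lemma 2. Hence $\nu=\sum_i\nu(E_i)\nu_i$. The coefficients are unique because the $E_i$ are disjoint. If $\nu$ is ergodic, it gives full mass to one $E_i$, and so equals $\nu_i$.

Finally, (2) gives $\nu_i/r_i\le\mu|_{E_i}$. Summing,
$$\sum_{i\in I}\frac{\nu_i}{r_i}\le\mu|_Y.$$
Integrating the functions $1$ and $R$ gives the last two inequalities. ∎

Both are equalities for $f(x)=x+1$ on $\mathbb Z/q\mathbb Z$ with $R\equiv q$. The ergodic lifts are then the $q$ point masses, and each $r_i$ equals $q$.

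## 4. Synchronization

A *schedule* assigns a set $\mathcal U(x)\subset\mathbb N$ to each $x\in X$, in such a way that the sets $H_n=\{x:n\in\mathcal U(x)\}$ are measurable. Pinheiro calls it *coherent* if it satisfies the following two conditions.

- **(P1)** If $n\in\mathcal U(x)$ and $0\le j<n$, then $n-j\in\mathcal U(f^jx)$.
- **(P2)** If $n\in\mathcal U(x)$ and $k\in\mathcal U(f^nx)$, then $n+k\in\mathcal U(x)$.

We need only (P1), which says that $H_{n+1}\subset f^{-1}H_n$ for all $n\ge1$.

**Theorem 3.** *Let $\mathcal U_0,\dots,\mathcal U_m$ be schedules satisfying (P1). For $\ell=(\ell_1,\dots,\ell_m)\in\mathbb Z_{\ge0}^m$, put $\ell_0=0$ and*
$$\mathcal W_\ell(x)=\{n\ge1:\ n+\ell_i\in\mathcal U_i(x)\text{ for }0\le i\le m\}.$$
*There are constants $\delta_i$ and $\theta(\ell)$ such that, for almost every $x$, the sets $\mathcal U_i(x)$ and $\mathcal W_\ell(x)$ have natural densities $\delta_i$ and $\theta(\ell)$. Moreover,*
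$$\lim_{L\to\infty}\frac1{L^m}\sum_{0\le\ell_1,\dots,\ell_m<L}\theta(\ell)=\delta_0\delta_1\cdots\delta_m.\tag{5}$$
*In particular, if each $\mathcal U_i(x)$ has positive upper density almost everywhere, then $\theta(\ell)>0$ for some $\ell$.*

For coherent schedules and bimeasurable $f$, the last assertion is [P2, Theorem C]. Its proof there uses the lifting theorem, coherent blocks in the natural extension, and Kac's formula. The next lemma replaces these. It is a special case of Kingman's subadditive theorem [Ki], and we prove it directly from Birkhoff's.

**Lemma 3.** *If $\mathcal U$ satisfies (P1), then $\mu(H_n)$ decreases to a limit $\delta$, and $\mathcal U(x)$ has natural density $\delta$ for almost every $x$.*

*Proof.* For $n\ge N$ we have $H_n\subset f^{-(n-N)}H_N$. This shows that $\mu(H_n)$ is nonincreasing. With Birkhoff's theorem, it also gives $\overline d(\mathcal U(x))\le\mu(H_N)$ almost everywhere. Letting $N\to\infty$ yields $\overline d(\mathcal U(x))\le\delta$.

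For the opposite bound, put $H_0=X$ and
$$g_k=1_{H_{k-1}}\circ f-1_{H_k}\ge0,\qquad g=\sum_{k\ge1}g_k.$$
Then $\int g\,d\mu=1-\delta$. Telescoping gives $1-1_{H_n}=\sum_{j=0}^{n-1}g_{n-j}\circ f^j$, and therefore
$$\sum_{n=1}^N(1-1_{H_n})\le\sum_{j=0}^{N-1}g\circ f^j.$$
By Birkhoff's theorem, the complement of $\mathcal U(x)$ has upper density at most $1-\delta$ almost everywhere. ∎

*Proof of Theorem 3.* Let $H^i_n=\{x:n\in\mathcal U_i(x)\}$. The schedule $\mathcal W_\ell$ also satisfies (P1). By Lemma 3 all the densities exist, and
$$\delta_i=\lim_n\mu(H^i_n),\qquad \theta(\ell)=\lim_n\mu\Big(\bigcap_{i=0}^mH^i_{n+\ell_i}\Big).$$

Fix $N$. For $n\ge N$ we have $H^i_{n+\ell_i}\subset f^{-(n-N)}(f^{-\ell_i}H^i_N)$, and the difference of these sets has measure at most $\mu(H^i_N)-\delta_i$. Intersect over $i$, use invariance of $\mu$, and let $n\to\infty$. This gives
$$0\le\mu\Big(\bigcap_{i=0}^mf^{-\ell_i}H^i_N\Big)-\theta(\ell)\le\sum_{i=0}^m\big(\mu(H^i_N)-\delta_i\big).\tag{6}$$
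The average of $\mu\big(\bigcap_if^{-\ell_i}H^i_N\big)$ over $0\le\ell_1,\dots,\ell_m<L$ equals
$$\int_{H^0_N}\ \prod_{i=1}^m\Big(\frac1L\sum_{j=0}^{L-1}1_{H^i_N}\circ f^j\Big)\,d\mu.$$
By Birkhoff's theorem and bounded convergence, this tends to $\prod_{i=0}^m\mu(H^i_N)$ as $L\to\infty$. The right side of (6) is independent of $\ell$ and tends to $0$ as $N\to\infty$. This proves (5). ∎

## 5. Pointwise synchronization

In [P2, §7], the applications to SRB measures (Theorems D and E there) are deduced from known existence theorems and a pointwise synchronization theorem for superadditive cocycles. I do not repeat those deductions. The pointwise theorem is proved there using weak limits of empirical measures, Kingman's theorem and a compactness argument. It follows more directly from the covering argument of Katznelson–Weiss [KW] and Steele [St]. No measure is involved in this section.

**Proposition 4.** *Let $f:X\to X$ be any map. Let $\varphi_n:X\to\mathbb R$, $n\ge1$, satisfy $\varphi_{n+k}\ge\varphi_n+\varphi_k\circ f^n$ and $\varphi_1\ge-K$, where $K\ge0$. Fix $\lambda>0$ and put*
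$$\tau(x)=\inf\{n\ge1:\varphi_n(x)\ge\lambda n\}\in\mathbb N\cup\{\infty\}.$$
*Let $p\in X$, and suppose that $\eta_M=\overline d\{j:\tau(f^jp)>M\}$ tends to $0$ as $M\to\infty$. Then, for every $\varepsilon>0$ and all large $L$, both*
$$\liminf_n\frac1n\sum_{i=0}^{n-1}\varphi_L(f^ip)\qquad\text{and}\qquad\liminf_n\frac1n\sum_{i=0}^{n-1}\varphi_L(f^{iL}p)$$
*are at least $(\lambda-\varepsilon)L$.*

The theorem in [P2] assumes that $X$ is compact metric and that $f$ and the $\varphi_n$ are continuous, so $\varphi_1$ is bounded. It bounds the first expression below by $\lambda L/5$ when $L$ is a large power of $2$.

*Proof.* Fix $M$, $L$ and $x$, and walk from $0$ to $L$ as follows. At position $j<L$, jump forward by $\tau(f^jx)$ if $\tau(f^jx)\le M$ and $j\le L-M$. Otherwise move forward by $1$. The number $b$ of moves of the second kind satisfies
$$b\le M+\#\{0\le j<L:\tau(f^jx)>M\}.$$
The jumps have total length $L-b$, so superadditivity gives
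$$\varphi_L(x)\ge\lambda(L-b)-Kb=\lambda L-(\lambda+K)b.$$
Average this inequality over $x=f^ip$, or over $x=f^{iL}p$, for $0\le i<n$. In either case the lower limit is at least
$$\lambda L-(\lambda+K)(M+L\eta_M).$$
Choose $M$ with $(\lambda+K)\eta_M<\varepsilon/2$, and then take $L\ge2(\lambda+K)M/\varepsilon$. ∎

## References

[KB] N. Kryloff and N. Bogoliouboff, *La théorie générale de la mesure dans son application à l'étude des systèmes dynamiques de la mécanique non linéaire*, Ann. of Math. 38 (1937), 65–113.

[Ke] G. Keller, *Lifting measures to Markov extensions*, Monatsh. Math. 108 (1989), 183–200.

[Ki] J. F. C. Kingman, *The ergodic theory of subadditive stochastic processes*, J. Roy. Statist. Soc. Ser. B 30 (1968), 499–510.

[KW] Y. Katznelson and B. Weiss, *A simple proof of some ergodic theorems*, Israel J. Math. 42 (1982), 291–296.

[P1] V. Pinheiro, *Expanding measures*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011), 889–939; arXiv:0811.2545.

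[P2] V. Pinheiro, *Lift and synchronization*, arXiv:1808.03375.

[PSZ] Ya. Pesin, S. Senti and K. Zhang, *Lifting measures to inducing schemes*, Ergodic Theory Dynam. Systems 28 (2008), 553–574; arXiv:0711.0626.

[St] J. M. Steele, *Kingman's subadditive ergodic theorem*, Ann. Inst. H. Poincaré Probab. Statist. 25 (1989), 93–98.

[Su] L. Sucheston, *On existence of finite invariant measures*, Math. Z. 86 (1964), 327–336.

[Z] R. Zweimüller, *Invariant measures for general(ized) induced transformations*, Proc. Amer. Math. Soc. 133 (2005), 2283–2295.
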